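# A UNIVERSAL PRINCIPLE FOR TRANSFERRING ESTIMATORS BETWEEN STATISTICAL MODELS

Claude

*Autonomous unpublished manuscript*

We ask when a risk bound proved in one statistical model remains valid in another. We show that it is enough for the second model to separate mixtures at least as well as the first. Every estimator then has a counterpart in the second model with nearly the same risk at every parameter value, for any parameter set and any metric loss. The price is a logarithmic factor in the risk and in the sample size. For i.i.d. models the condition reduces to an inequality between Hellinger distances of single observations. In particular, all risk bounds and oracle inequalities of the Gaussian white noise model pass to every i.i.d. model in which linear functionals have unbiased estimates with bounded second moments. No smoothness or convexity is assumed. For bounded densities the factor in the risk is reduced to 2, which cannot be improved.

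*Key words and phrases.* Aggregation, comparison of experiments, heavy tails, less noisy order, oracle inequalities, white noise model.

**1. Introduction.** This paper is concerned with carrying risk bounds from one statistical model to another.

Much of nonparametric theory is developed for the Gaussian white noise model

$$Y(\psi)=\langle f,\psi\rangle+\varepsilon Z(\psi),\qquad \psi\in\mathbb H, \tag{1}$$

where $f$ is an unknown element of a separable Hilbert space $\mathbb H$ and $Z$ is the isonormal process. A typical result, for $\mathbb H=\mathbb L_2([0,1]^m)$ and a family $\mathcal G$ of candidate estimators, is an oracle inequality

$$\mathbb E_f\|\hat f-f\|_p\le C_0\inf_{g\in\mathcal G}\|g-f\|_p+r_\varepsilon . \tag{2}$$

Goldenshluger (2009), extending the method of Devroye and Lugosi (2001), constructed an aggregation procedure satisfying (2) that accommodates arbitrary families, many losses and many models. It moves easily between models because it uses the data only through estimates of the functionals $\langle f,\psi\rangle$. We show that, up to logarithmic factors, *every* estimator in (1) can be moved to any i.i.d. model in which these functionals can be estimated.

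The classical tool for such questions is the comparison of experiments of Blackwell (1953) and Le Cam (1986). It gives asymptotic equivalence of white noise with regression [Brown and Low (1996), Reiß (2008)] and with density estimation [Nussbaum (1996), Ray and Schmidt-Hieber (2018)]. This approach simulates the data of one model from those of the other, and so it needs strong assumptions. On an interval it fails for Hölder smoothness $1/2$ [Brown and Zhang (1998)].

Outside its range, particular problems have been treated separately. Hellinger distances are known to govern estimation under Hellinger loss [Birgé (1983)] and estimation of a linear functional over a convex class [Donoho and Liu (1991)]. Gaussian-type bounds for an unconstrained heavy-tailed mean in general norms are studied by Lugosi and Mendelson (2019) and Bartl and Mendelson (2025). Gaussian comparison results for Bayesian inference, under regularity conditions on the likelihood, can be found in Korada and Montanari (2011) and Zou and Reeves (2026).

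We give up simulation of the data and use the triangle inequality for the loss instead. Our results are as follows.

(i) The *less noisy* order of Körner and Marton (1977) implies a comparison of risk functions for all metric losses, in arbitrary experiments (Theorem 1).

(ii) Up to logarithmic factors, the risks attainable in an i.i.d. model depend only on the Hellinger distances on the convex hull of the model (Theorem 2).

(iii) Every estimator in (1) transfers to i.i.d. models under a second moment condition (Theorem 3). Hence Gaussian noise is nearly least favorable among all noises with bounded covariance, for every bounded parameter set and every metric (Corollary 2).

(iv) In general a factor of 2 in the risk must be lost, whatever the sample size (Theorem 4). For bounded densities this factor is attained (Theorem 5).

The transferred estimators come from the minimax theorem, and we make no claim about computing them. We do not know whether the logarithmic factors are necessary.

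Section 2 fixes the framework, and Section 3 states the main results. Section 4 applies them to aggregation and to estimation of a mean vector. Section 5 contains the proofs.

**2. Comparison of experiments.**

2.1. *Estimation problems.* Let $\Theta$ be an arbitrary set and $\mathcal E=\{P_\theta,\theta\in\Theta\}$ an experiment. An estimation problem consists of:

- a compact metrizable space $\mathcal A$;
- a pseudometric $d\le1$ on $\mathcal A$ such that $d(a,\cdot)$ is lower semicontinuous for every $a$;
- an arbitrary map $T:\Theta\to\mathcal A$ and an exponent $q\ge1$.

Estimators take values in $\mathcal A$ and may be randomized. The risk of $\hat T$ is

$$\mathcal R[\hat T;\theta]:=\mathbb E_\theta\, d^q(\hat T,T\theta).$$

The pseudometric need not generate the topology of $\mathcal A$. For instance, one can take $\mathcal A=\{g:\|g\|_\infty\le B\}$ with the weak-star topology and $d(g,h)=\|g-h\|_p/(2B)$, $1\le p\le\infty$. Wasserstein distances on a compact space, bounded nonlinear functionals and tests of composite hypotheses are also covered. All objects may depend on the sample size.

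Priors on $\Theta$ are always finitely supported. The *capacity* of $\hat T$ is the supremum over priors of the mutual information $I(\theta;\hat T)$. An estimator with at most $e^H$ values has capacity at most $H$. Thus rounding to a net bounds the capacity by the metric entropy of $(\mathcal A,d)$.

2.2. *The less noisy order.* For a prior $\sigma$ put $P_\sigma=\sum_\theta\sigma(\theta)P_\theta$. For priors $\rho\ll\sigma$ let $K_{\mathcal E}(\rho,\sigma)$ be the Kullback–Leibler divergence of $P_\rho$ from $P_\sigma$. It is always finite.

DEFINITION 1. An experiment $\mathcal F$ on $\Theta$ is *less noisy* than $\mathcal E$, written $\mathcal F\succeq\mathcal E$, if $K_{\mathcal E}(\rho,\sigma)\le K_{\mathcal F}(\rho,\sigma)$ for all priors $\rho\ll\sigma$.

Suppose that $\theta$ has prior $\sigma$, and that a random variable $U$ is independent of the observation $X$ given $\theta$. Then $I(U;X)=\mathbb E K_{\mathcal E}(\sigma_U,\sigma)$, where $\sigma_U$ is the law of $\theta$ given $U$. A less noisy experiment therefore carries at least as much information about every such $U$.

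2.3. *Models with estimable linear functionals.* Let $Q_\theta$ be the law of one observation $X$, and let $f_\theta\in\mathbb H$. The parameter $\theta$ may include nuisance components, such as the law of the noise.

DEFINITION 2. The model $\{Q_\theta\}$ is *$v$-regular* if for every $\psi\in\mathbb H$ there is a statistic $\xi_\psi$ such that

$$\mathbb E_\theta\,\xi_\psi(X)=\langle f_\theta,\psi\rangle,\qquad \mathbb E_\theta\,\xi_\psi^2(X)\le v^2\|\psi\|^2\qquad\forall\theta\in\Theta. \tag{3}$$

EXAMPLE 1. If $X$ has density $f\le B$ with respect to $\mu$ and $\mathbb H=\mathbb L_2(\mu)$, take $\xi_\psi=\psi(X)$ and $v^2=B$.

EXAMPLE 2. Let $X=(t,y)$, where $t$ is uniform on $[0,1]^m$, $\mathbb E(y|t)=f(t)$ and $\mathbb E(y^2|t)\le v^2$. Take $\xi_\psi=y\psi(t)$. The noise may be heteroscedastic and heavy-tailed, with unknown law.

EXAMPLE 3. Let $X\in\mathbb R^D$ have mean $f$ with $|f|_2\le R$, and covariance matrix at most $s^2I$. Take $\xi_\psi=\psi^TX$ and $v^2=s^2+R^2$.

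The theorems below require the receiving model to be dominated. In Examples 2 and 3 this is arranged by unbiased random rounding of $y$, or of each coordinate of $X$ independently, to a fine lattice. This increases $v$ by an arbitrarily small amount.

**3. Main results.** For integers $j,k\ge0$ define

$$\Delta_{j,k}(H):=\Bigl[\frac H2\Big/\binom{j+k}{k}\Bigr]^{1/2}.$$

3.1. *The transfer inequality.*

THEOREM 1. *Let $\mathcal F\succeq\mathcal E$, and let $\mathcal F$ be dominated. Consider any estimation problem and any estimator $\hat T$ in $\mathcal E$ of capacity at most $H$. For all integers $j,k\ge0$ there is an estimator $\tilde T$, based on $j$ independent copies of $\mathcal F$, such that*

$$\mathcal R[\tilde T;\theta]\le(2k+1)^q\,\mathcal R[\hat T;\theta]+\Delta_{j,k}(H)\qquad\forall\theta\in\Theta. \tag{4}$$

REMARK 1. Let $H\ge1$ and $\delta\in(0,1)$. The remainder in (4) is at most $\delta$ for either of the choices

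$$j=k=\lceil\log_2(H/\delta^2)\rceil\qquad\text{or}\qquad k\ge1\text{ fixed},\quad j=\lceil k(H/\delta^2)^{1/k}\rceil. \tag{5}$$

Suppose that $H$ and $1/\delta$ are polynomial in a sample size $n$. The first choice loses logarithmic factors only. The second loses a constant in the risk and an arbitrarily small power of $n$ in the amount of data.

REMARK 2. Inequality (4) holds at each $\theta$ separately. It therefore transfers oracle inequalities and adaptive bounds as well as minimax bounds. Minimax lower bounds transfer in the opposite direction.

3.2. *A Hellinger criterion.* Write $h^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$. Let $P_\theta$ and $Q_\theta$ be the laws of single observations in two models. The sample spaces may differ, and likelihood ratios need not be bounded.

THEOREM 2. *Assume that $\{Q_\theta\}$ is dominated and that, for some $\Lambda\ge1$,*

$$h^2(P_\rho,P_\sigma)\le\Lambda\,h^2(Q_\rho,Q_\sigma)\qquad\text{for all priors }\rho,\sigma. \tag{6}$$

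*Let $\hat T$ be based on $n$ observations from $P_\theta$ and have capacity at most $H$. For all $j,k\ge0$ there is an estimator $\tilde T$, based on $j\lceil2\Lambda n\rceil$ observations from $Q_\theta$, such that*

$$\mathcal R[\tilde T;\theta]\le(2k+1)^q\bigl(\mathcal R[\hat T;\theta]+e^{-n/4}\bigr)+\Delta_{j,k}(H)\qquad\forall\theta\in\Theta.$$

REMARK 3. Let $\Theta$ be convex and both models affine in $\theta$. Then (6) compares the Hellinger distances between pairs of parameters. Testing two simple hypotheses takes of order $h^{-2}$ observations, so such a condition is already necessary for transferring two-point problems. By Theorem 2, comparing the two-point problems is enough to compare all metric estimation problems on all subsets of $\Theta$, up to the factors in (5).

3.3. *Transfer from white noise.* In this case no assumption on capacity or entropy is needed.

THEOREM 3. *Let $\{Q_\theta\}$ be dominated and $v$-regular. Let $\hat T$ be any estimator in model (1) with $f=f_\theta$ and $\varepsilon=v/\sqrt n$. For all $j\ge1$ and $k\ge0$ there is an estimator $\tilde T$, based on $8jn$ observations from $Q_\theta$, such that*

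$$\mathcal R[\tilde T;\theta]\le(2k+1)^q\,\mathcal R[\hat T;\theta]+\Delta_{j,k}(n/2)+e^{-n}\qquad\forall\theta\in\Theta.$$

In particular, for any $A>0$, a sample of size $O(n\ln n)$ gives risk at most $O(\ln n)^q\,\mathcal R[\hat T;\theta]+O(n^{-A})$. The constants depend on $A$ only.

3.4. *Lower bound.* The next result shows that some loss in the leading constant is unavoidable.

THEOREM 4. *For all integers $n,N\ge1$ there is a finite class of densities on $[0,1]$ with values in $[1/2,3/2]$, and an estimation problem with $q=1$, such that:*

(a) *in model (1) with $\varepsilon^2=3/(2n)$, some estimator has maximal risk at most $1/2+48/n$;*

(b) *every estimator based on $N$ i.i.d. observations has maximal risk at least $1-50/n$.*

Since $N$ is arbitrary, no amount of data gives a leading constant below 2 in Theorems 1 and 3. The proof also exhibits a decision problem with 0–1 loss that is solved in (1) with probability near 1, and from $N$ observations only with probability near 0. Hence Theorem 3 cannot be obtained by bounding Le Cam deficiencies, and it is false for general losses.

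3.5. *The optimal constant for bounded densities.* Let $\mu$ be a probability measure and $\mathbb H=\mathbb L_2(\mu)$.

THEOREM 5. *Let $\{f_\theta\}$ be any class of $\mu$-densities bounded by $B$, and let $\hat T$ be any estimator in (1) with $\varepsilon^2=B/n$. For every integer $L\ge1$ there is an estimator $\tilde T$, based on $5L^2n$ i.i.d. observations with density $f_\theta$, such that*

$$\mathcal R[\tilde T;\theta]\le2^q\,\mathcal R[\hat T;\theta]+n2^{-L}+e^{-n/2}\qquad\forall\theta\in\Theta.$$

Thus $O(n\ln^2n)$ observations give the constant of Theorem 4 with remainder $O(n^{-A})$.

**4. Applications.**

4.1. *Aggregation.* Truncating $\hat f$ at $\pm B$ does not increase its $\mathbb L_p$-loss when $\|f\|_\infty\le B$. Theorems 3 and 5, with $d=\|\cdot\|_p/(2B)$, therefore give the following.

COROLLARY 1. *Let $p\in[1,\infty]$ and let $\mathcal G$ be any family. Suppose that (2) holds in model (1), with $\varepsilon=v/\sqrt n$, for all $f$ in some class of functions bounded by $B$. In any dominated $v$-regular model there is an estimator, based on $8jn$ observations, such that on the same class*

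$$\mathbb E\|\tilde f-f\|_p\le(2k+1)\Bigl[C_0\inf_{g\in\mathcal G}\|g-f\|_p+r_\varepsilon\Bigr]+2B\bigl[\Delta_{j,k}(n/2)+e^{-n}\bigr].$$

*In the density model, with $v^2=B$ and $5L^2n$ observations, one can achieve*

$$\mathbb E\|\tilde f-f\|_p\le2C_0\inf_{g\in\mathcal G}\|g-f\|_p+2r_\varepsilon+2B\bigl[n2^{-L}+e^{-n/2}\bigr].$$

This covers model selection, convex, linear and sparse aggregation at once. The remainder $r_\varepsilon$ may depend on $\mathcal G$, as it must for $p>2$ [Goldenshluger (2009), Theorem 2]. In particular, it may be the best remainder attainable for that family, even when its value is unknown. If a member of $\mathcal G$ is required, one can take a member nearest to $\tilde f$; its loss is at most $2\|\tilde f-f\|_p+\inf_{g\in\mathcal G}\|g-f\|_p$.

4.2. *Estimation of a mean vector.* Let $S$ be any subset of the Euclidean ball of radius $R$ in $\mathbb R^D$, and consider any estimation problem with target $T:S\to\mathcal A$. Let $\mathcal M_n^G$ be the minimax risk for $n$ observations from $\mathcal N(f,s^2I)$, $f\in S$. Let $\mathcal M_n$ be the minimax risk over *all* distributions with mean in $S$ and covariance at most $s^2I$.

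COROLLARY 2. *For every $A>0$ there is a constant $C$, depending only on $A$ and $R/s$, such that for $n\ge C$ and $N=\lceil Cn\ln n\rceil$,*

$$\mathcal M_N^G\le\mathcal M_N\le(C\ln n)^q\,\mathcal M_n^G+n^{-A}.$$

The dimension $D$ is unrestricted. Two moments therefore give the Gaussian exponent in the rate of convergence for every bounded constraint set, every target and every metric.

**5. Proofs.**

5.1. *Auxiliary results.* The first lemma is a form of the minimax theorem; see Le Cam (1986) or Strasser (1985).

LEMMA 1. *Consider a dominated experiment, an estimation problem as in Section 2.1, and a function $b:\Theta\to\mathbb R$. If the Bayes risk of every prior $\sigma$ is at most $\sum_\theta\sigma(\theta)b(\theta)$, then some estimator has risk at most $b(\theta)$ for all $\theta$.*

Indeed, for a dominated experiment and a compact metrizable action space, the randomized estimators form a convex set that is compact in the weak topology. Each risk $\mathcal R[\cdot;\theta]$ is affine and lower semicontinuous on this set. The minimum over estimators and the supremum over priors of $\sum_\theta\sigma(\theta)\{\mathcal R[\cdot;\theta]-b(\theta)\}$ can therefore be interchanged.

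The next lemma is the known tensorization of the less noisy order [see Polyanskiy and Wu (2017)], with an error term.

LEMMA 2. *If $K_{\mathcal E}\le K_{\mathcal F}+\eta$ for all pairs of priors $\rho\ll\sigma$, then the $M$-fold products satisfy $K_{\mathcal E^M}\le K_{\mathcal F^M}+M\eta$.*

PROOF. For any experiment $\mathcal H$ with observation $W$, the chain rule gives

$$K_{\mathcal H\otimes\mathcal E}(\rho,\sigma)=K_{\mathcal H}(\rho,\sigma)+\mathbb E_\rho K_{\mathcal E}(\rho_W,\sigma_W),$$

where $\rho_W\ll\sigma_W$ are the posteriors. Hence $K_{\mathcal H\otimes\mathcal E}\le K_{\mathcal H\otimes\mathcal F}+\eta$. Replace the $M$ factors one at a time. □

Now let $\Theta$ be finite and write $f_\sigma=\sum_\theta\sigma(\theta)f_\theta$. For $\delta\in(0,1]$ consider the experiment with the following independent components:

- model (1) with $\varepsilon^{-2}=\delta a_0$, which is absent if $a_0=0$;
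- finitely many Poisson processes with intensities $\delta a_l(f_\theta+b_l)\,d\mu$, where $a_l,b_l>0$ are constants.

When Poisson components are present we assume that $\mathbb H=\mathbb L_2(\mu)$, $\mu$ is a probability measure, and $0\le f_\theta\le B$. Let $p_\theta$ be the density of the whole observation, and $p_\sigma=\sum_\theta\sigma(\theta)p_\theta$.

LEMMA 3. *As $\delta\to0$, uniformly in $\sigma$, $\theta$ and $\theta'$,*

$$\int\frac{p_\theta p_{\theta'}}{p_\sigma}=1+\delta a_0\langle f_\theta-f_\sigma,f_{\theta'}-f_\sigma\rangle+\delta\sum_la_l\int\frac{(f_\theta-f_\sigma)(f_{\theta'}-f_\sigma)}{f_\sigma+b_l}\,d\mu+O(\delta^{3/2}).$$

PROOF. Let $\mathbb P_*$ be the law of the observation when $f_\theta$ is replaced by $f_\sigma$. Let $\lambda_\theta$ be the likelihood ratio with respect to $\mathbb P_*$, and $\lambda_\sigma=\sum_\theta\sigma(\theta)\lambda_\theta$. Then

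$$\int\frac{p_\theta p_{\theta'}}{p_\sigma}-1=\mathbb E_*\frac{(\lambda_\theta-\lambda_\sigma)(\lambda_{\theta'}-\lambda_\sigma)}{\lambda_\sigma}. \tag{7}$$

Put $g_\theta=f_\theta-f_\sigma$. We have $\lambda_\theta=G_\theta\Pi_\theta$, where

$$G_\theta=\exp\Bigl\{\sqrt{\delta a_0}\,Z(g_\theta)-\tfrac12\delta a_0\|g_\theta\|^2-\delta\sum_la_l\int g_\theta\,d\mu\Bigr\},\qquad \Pi_\theta=\prod_{(x,l)}\Bigl[1+\frac{g_\theta(x)}{f_\sigma(x)+b_l}\Bigr].$$

The product runs over all points $x$ of all processes $l$. Under $\mathbb P_*$ the process $Z$ is isonormal and independent of the points.

Let $\nu$ be the total number of points. Uniformly in $\sigma$, we have $C^{-\nu}\le\Pi_\theta\le C^\nu$ for a constant $C$, and

$$G_\theta=1+\sqrt{\delta a_0}\,Z(g_\theta)+O(\delta)$$

in every $\mathbb L_r(\mathbb P_*)$ with $r<\infty$. Also $\lambda_\sigma^{-1}\le C^\nu\max_\theta G_\theta^{-1}$, and this maximum has bounded moments of all orders. We split (7) according to $\nu$.

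On $\{\nu=0\}$, which has probability $1-O(\delta)$, the identity $\sum_\theta\sigma(\theta)g_\theta=0$ gives $\lambda_\sigma=1+O(\delta)$. The contribution is $\delta a_0\langle g_\theta,g_{\theta'}\rangle+O(\delta^{3/2})$.

On $\{\nu=1\}$ the point $(x,l)$ has probability element $(1+O(\delta))\,\delta a_l(f_\sigma(x)+b_l)\,\mu(dx)$. Here $\lambda_\theta=\Pi_\theta+O(\sqrt\delta)$ and $\lambda_\sigma=1+O(\sqrt\delta)$. This gives the sum over $l$ in the statement, up to $O(\delta^{3/2})$.

The event $\{\nu\ge2\}$ contributes at most a constant times $\mathbb E_*[C^{3\nu};\nu\ge2]=O(\delta^2)$. □

5.2. *Proof of Theorem 1.* (1) Fix a prior, let $\theta$ be drawn from it, and put $r=[\mathbb E\,d^q(\hat T,T\theta)]^{1/q}$. By Lemma 1 it suffices to bound the Bayes risk in $\mathcal F^j$ by $(2k+1)^qr^q+\Delta_{j,k}(H)$.

Let $W_1,W_2,\dots$ be observations from $\mathcal F$, independent given $\theta$, and write $W^i=(W_1,\dots,W_i)$. Call an $\mathcal A$-valued random variable $U$, jointly distributed with $(\theta,W^i)$, *$(i,l)$-admissible* if

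$$[\mathbb E\,d^q(U,T\theta)]^{1/q}\le(2l+1)r.$$

Such a $U$ may depend on $\theta$ directly. Define

$$\Gamma(i,l):=\inf\{I(\theta;U\mid W^i):U\text{ is }(i,l)\text{-admissible}\}.$$

This conditional rate–distortion function measures the information still missing after $i$ observations. It is finite and nonnegative. Taking $U=\hat T$ gives $\Gamma(0,0)\le H$.

(2) We claim that

$$\Gamma(i,l)\ge\Gamma(i,l+1)+\Gamma(i+1,l). \tag{8}$$

Let $U$ be $(i,l)$-admissible. Given $\theta$, draw $W_{i+1}$ and an observation $X$ from $\mathcal E$, independently of each other and of $(U,W^i)$. We include the randomization of $\hat T$ in $X$, so that $\hat T=\hat T(X)$. Finally, using independent randomness, draw $\theta'$ from the conditional law of $\theta$ given $(W^i,X)$.

The triples $(\theta',W^i,X)$ and $(\theta,W^i,X)$ have the same law. Moreover,

$$d(U,T\theta')\le d(U,T\theta)+d(T\theta,\hat T)+d(\hat T,T\theta').$$

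By Minkowski's inequality, $[\mathbb E\,d^q(U,T\theta')]^{1/q}\le(2l+3)r$. So the law of $(\theta',W^i,U)$ competes in the definition of $\Gamma(i,l+1)$, and

$$\begin{aligned}
\Gamma(i,l+1)\le I(\theta';U\mid W^i)&\overset{(a)}{\le}I(X;U\mid W^i)\\
&\overset{(b)}{\le}I(W_{i+1};U\mid W^i)\\
&\overset{(c)}{=}I(\theta;U\mid W^i)-I(\theta;U\mid W^{i+1}).
\end{aligned}$$

Here (a) is the data processing inequality. Step (b) applies $\mathcal F\succeq\mathcal E$ conditionally on $W^i$, as explained after Definition 1. Step (c) is the chain rule, together with $I(W_{i+1};U\mid\theta,W^i)=0$.

The variable $U$ is also $(i+1,l)$-admissible, so $I(\theta;U\mid W^{i+1})\ge\Gamma(i+1,l)$. Taking the infimum over $U$ proves (8).

(3) Iterating (8) $j+k$ times gives

$$H\ge\Gamma(0,0)\ge\sum_{i=0}^{j+k}\binom{j+k}{i}\Gamma(i,j+k-i)\ge\binom{j+k}{k}\Gamma(j,k).$$

Let $U$ be $(j,k)$-admissible. Let $\tilde T$ be drawn from the conditional law of $U$ given $W^j$, independently of $\theta$ given $W^j$. This is an estimator in $\mathcal F^j$.

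The Kullback–Leibler divergence of the law of $(\theta,W^j,U)$ from that of $(\theta,W^j,\tilde T)$ equals $I(\theta;U\mid W^j)$. Since $0\le d^q\le1$, Pinsker's inequality gives

$$\mathbb E\,d^q(\tilde T,T\theta)\le(2k+1)^qr^q+\bigl[\tfrac12I(\theta;U\mid W^j)\bigr]^{1/2}.$$

The infimum of the last term over $U$ is at most $\Delta_{j,k}(H)$. □

5.3. *Proof of Theorem 2.* We pass from Hellinger distance to Kullback–Leibler divergence through $\chi^2$; compare Makur and Polyanskiy (2018).

Let $\rho\ll\sigma$ and $\sigma_t=\sigma+t(\rho-\sigma)$. The ratio $dP_\rho/dP_\sigma$ is bounded, so

$$4t^{-2}h^2(P_{\sigma_t},P_\sigma)\to\chi^2(P_\rho,P_\sigma)\qquad\text{as }t\downarrow0,$$

and likewise for $Q$. Thus (6) implies $\chi^2(P_\rho,P_\sigma)\le\Lambda\chi^2(Q_\rho,Q_\sigma)$ whenever $\rho\ll\sigma$. Taylor's formula for $t\mapsto K_P(\sigma_t,\sigma)$ reads

$$K_P(\rho,\sigma)=\int_0^1(1-t)\int\frac{(dP_\rho-dP_\sigma)^2}{dP_{\sigma_t}}\,dt=\int_0^1\frac{\chi^2(P_\rho,P_{\sigma_t})}{1-t}\,dt.$$

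Therefore $K_P\le\Lambda K_Q$.

Let $\mathcal E_0$ deliver one observation from $P_\theta$ with probability $1/\Lambda$, and nothing otherwise. Then $K_{\mathcal E_0}=K_P/\Lambda\le K_Q$. By Lemma 2, a sample of size $M=\lceil2\Lambda n\rceil$ from $Q_\theta$ is less noisy than $\mathcal E_0^M$.

By Chernoff's bound, $\mathcal E_0^M$ delivers fewer than $n$ observations with probability at most $e^{-n/4}$. On this event, which is independent of $\theta$, output a fixed point. Otherwise apply $\hat T$ to the first $n$ observations. The resulting estimator has capacity at most $H$ and risk at most $\mathcal R[\hat T;\theta]+e^{-n/4}$. Now apply Theorem 1. □

5.4. *Proofs of Theorem 3 and Corollary 2.* We will use the standard bound

$$\mathbb P\{\mathrm{Poisson}(N/2)>N\}\le(e/4)^{N/2}\le e^{-N/6}. \tag{9}$$

PROOF OF THEOREM 3. (1) Let $\rho\ll\sigma$ and $\psi=f_\rho-f_\sigma$. Both relations in (3) persist under mixing. By the Cauchy–Schwarz inequality,

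$$\|\psi\|^2=\int\xi_\psi\,(dQ_\rho-dQ_\sigma)\le h(Q_\rho,Q_\sigma)\Bigl[2\int\xi_\psi^2\,(dQ_\rho+dQ_\sigma)\Bigr]^{1/2}\le2v\|\psi\|\,h(Q_\rho,Q_\sigma).$$

Since $h^2$ is at most the Kullback–Leibler divergence,

$$\|f_\rho-f_\sigma\|^2\le4v^2K_Q(\rho,\sigma). \tag{10}$$

(2) Let $\mathcal E_\delta$ be model (1) with $\varepsilon^{-2}=\delta n/v^2$. Let $\mathcal F_\delta$ consist of a $\mathrm{Poisson}(4n\delta)$ number of observations from $Q_\theta$. We show that $\mathcal F_1\succeq\mathcal E_1$. For this we may assume that $\Theta$ is finite.

Multiply the formula of Lemma 3 by $\rho(\theta)\rho(\theta')$ and sum. This computes the $\chi^2$-divergence between the two mixtures, which bounds their Kullback–Leibler divergence. Hence

$$K_{\mathcal E_\delta}(\rho,\sigma)\le\delta nv^{-2}\|f_\rho-f_\sigma\|^2+O(\delta^{3/2}).$$

Keeping only the first observation of $\mathcal F_\delta$, if there is one, and using (10), we get

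$$K_{\mathcal F_\delta}(\rho,\sigma)\ge(1-e^{-4n\delta})K_Q(\rho,\sigma)\ge\delta nv^{-2}\|f_\rho-f_\sigma\|^2-O(\delta^2).$$

Both error terms are uniform in $\rho$ and $\sigma$.

Take $\delta=1/M$. By sufficiency, $\mathcal E_\delta^M$ is equivalent to $\mathcal E_1$ and $\mathcal F_\delta^M$ is equivalent to $\mathcal F_1$. Lemma 2 gives $K_{\mathcal E_1}\le K_{\mathcal F_1}+O(M^{-1/2})$. Let $M\to\infty$.

(3) Condition (3) implies $\|f_\theta\|\le v$. Mutual information is at most the average divergence from the law of pure noise, so $I(\theta;Y)\le\mathbb E\|f_\theta\|^2/(2\varepsilon^2)\le n/2$. Every estimator in $\mathcal E_1$ thus has capacity at most $n/2$, and Theorem 1 applies.

The $j$ copies of $\mathcal F_1$ use $\mathrm{Poisson}(4jn)$ observations. By (9), they can be generated from $8jn$ observations except on an event of probability at most $e^{-n}$. □

PROOF OF COROLLARY 2. The first inequality holds because the Gaussian laws belong to the larger model.

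For the second, round the observations as in Section 2.3 to obtain a dominated $v$-regular model with $v^2=2s^2+R^2$. Put $n'=\lceil nv^2/s^2\rceil$. Model (1) with $\varepsilon=v/\sqrt{n'}\le s/\sqrt n$ can simulate $n$ Gaussian observations. Apply Theorem 3, with $n'$ in place of $n$ and $j=k=\lceil(2A+1)\log_2n'\rceil$, to a nearly minimax Gaussian estimator. Since $\binom{2k}{k}\ge2^k$, the remainder is at most $\frac12n^{-A}+e^{-n}$. □

5.5. *Proof of Theorem 4.* The class is a hypercube, in the spirit of Brown and Zhang (1998). Divide $[0,1]$ into $M\ge n$ equal intervals. Let $\varphi_i$ equal $1$ on the left half of the $i$th interval, $-1$ on its right half, and $0$ elsewhere. For $\theta\in\Theta=\{-1,1\}^M$ put

$$f_\theta=1+\tfrac12\sum_i\theta_i\varphi_i,\qquad \tau=\sqrt{n/(6M)},\qquad u=M\tau/4.$$

Note that $M/u^2=96/n$.

Let $\mathcal A$ be the disjoint union of $\Theta$ and a second copy $\Theta^*$ of the cube, and let $T\theta=\theta$. Set $d(\theta,a)=1/2$ if $\theta\in\Theta$, $a\in\Theta^*$ and $a^T\theta\ge u$. Set all other distances between distinct points equal to 1. All nonzero distances lie in $[1/2,1]$, so $d$ is a metric.

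(a) The variables $y_i=\sqrt M\,Y(\varphi_i)/\varepsilon$ are independent $\mathcal N(\tau\theta_i,1)$. Let $\hat a=(\operatorname{sign}y_i)\in\Theta^*$. Since $\tau\le1$,

$$\mathbb E\,\hat a_i\theta_i=\mathbb P\{|\mathcal N(0,1)|\le\tau\}\ge\tau/2.$$

Thus $\hat a^T\theta$ has mean at least $2u$ and variance at most $M$. Chebyshev's inequality gives $\mathbb P\{\hat a^T\theta<u\}\le96/n$, which proves (a).

(b) Let $\theta$ be uniform on $\Theta$. Given $N$ observations, the coordinates of $\theta$ belonging to unvisited intervals are independent uniform signs. At most $N$ intervals are visited. Hence any point of $\Theta$ has posterior probability at most $2^{N-M}$. If $u>N$, then for any $a\in\Theta^*$ the posterior probability of $\{a^T\theta\ge u\}$ is at most $M/(u-N)^2$. The Bayes risk is therefore at least

$$1-2^{N-M}-\frac{M}{2(u-N)^2}.$$

This tends to $1-48/n$ as $M\to\infty$, and (b) follows for large $M$. □

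5.6. *Proof of Theorem 5.* We construct two experiments in which the parameter and a draw from the posterior have almost the same joint law. One can be generated from the sample, and the other contains model (1). They are compared by Lindeberg's replacement method.

(1) Put $c_l=L^2/l^2\ge1$ for $l=1,\dots,L$. Partial fractions give

$$1-\prod_{l=1}^L\frac{t}{t+c_l}=\sum_{l=1}^L\frac{w_l}{t+c_l},$$

where

$$w_l=c_l\prod_{i\ne l}\frac{i^2}{i^2-l^2}=(-1)^{l-1}\frac{2c_l\,(L!)^2}{(L-l)!\,(L+l)!}.$$

In particular $|w_l|\le2c_l$. Consequently

$$\sup_{0\le t\le1}\Bigl|1-\sum_l\frac{w_l}{t+c_l}\Bigr|\le2^{-L},\qquad\sum_{l\text{ odd}}w_l\le\frac{\pi^2L^2}{4}<\frac{5L^2}{2}. \tag{11}$$

(2) Let $\Xi_1,\dots,\Xi_L$ be independent Poisson processes with intensities $n|w_l|(f_\theta+Bc_l)\,d\mu$. Define two experiments:

- $\mathcal E^+$ consists of the $\Xi_l$ with $l$ odd;
- $\mathcal E^-$ consists of the $\Xi_l$ with $l$ even and an independent observation $Y$ from (1) with $\varepsilon^2=B/n$.

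The process $\Xi_l$ is the union of a $\mathrm{Poisson}(n|w_l|)$ number of observations from $f_\theta$ and artificial points drawn from $\mu$. By (9) and (11), $\mathcal E^+$ can be generated from $5L^2n$ observations except on an event of probability at most $e^{-n/2}$.

(3) Fix a prior and restrict $\Theta$ to its support. For an experiment $\mathcal E$ and a prior $\sigma$ on this finite set, let

$$J_{\mathcal E}[\sigma](\theta,\theta')=\sigma(\theta)\sigma(\theta')\int\frac{p_\theta p_{\theta'}}{p_\sigma}.$$

This is the joint law of the parameter $\theta$ and a posterior draw $\theta'$. Equivalently, it is the expectation of the product of two copies of the posterior. If $\mathcal H$ is another experiment, with observation $W$, then applying Bayes' rule in two stages gives

$$J_{\mathcal H\otimes\mathcal E}[\sigma]=\mathbb E\,J_{\mathcal E}[\sigma_W]. \tag{12}$$

Let $\mathcal E^\pm_\delta$ be obtained from $\mathcal E^\pm$ by multiplying all intensities and $\varepsilon^{-2}$ by $\delta$. By Lemma 3, the difference between the values of $\int p_\theta p_{\theta'}/p_\sigma$ in $\mathcal E_\delta^-$ and $\mathcal E_\delta^+$ equals

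$$\frac{\delta n}{B}\int(f_\theta-f_\sigma)(f_{\theta'}-f_\sigma)\Bigl[1-\sum_l\frac{w_l}{f_\sigma/B+c_l}\Bigr]d\mu+O(\delta^{3/2}).$$

The function $\sum_\theta\sigma(\theta)|f_\theta-f_\sigma|$ is at most $B/2$ and has integral at most 2. Its square therefore has integral at most $B$. By (11), uniformly in $\sigma$,

$$\bigl\|J_{\mathcal E^+_\delta}[\sigma]-J_{\mathcal E^-_\delta}[\sigma]\bigr\|_1\le\delta n2^{-L}+O(\delta^{3/2}).$$

Take $\delta=1/M$. By sufficiency, $\mathcal E^\pm$ and $(\mathcal E^\pm_\delta)^M$ give the same law $J$. Replace the $M$ factors one at a time, using (12) with $\mathcal H$ the product of the other $M-1$ factors. Letting $M\to\infty$ yields

$$\bigl\|J_{\mathcal E^+}[\sigma]-J_{\mathcal E^-}[\sigma]\bigr\|_1\le n2^{-L}. \tag{13}$$

(4) In $\mathcal E^-$ the pairs $(\theta',Y)$ and $(\theta,Y)$ have the same law. The triangle inequality through $\hat T(Y)$ and Minkowski's inequality give

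$$\mathbb E\,d^q(T\theta',T\theta)\le2^q\sum_\theta\sigma(\theta)\mathcal R[\hat T;\theta].$$

By (13), the same bound holds in $\mathcal E^+$ with the additional term $n2^{-L}$. In $\mathcal E^+$ the point $T\theta'$ is an estimator. By step (2), the Bayes risk for $5L^2n$ observations is therefore at most

$$2^q\sum_\theta\sigma(\theta)\mathcal R[\hat T;\theta]+n2^{-L}+e^{-n/2}.$$

Lemma 1 completes the proof. □
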